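\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\tL}{(-\tilde\triangle_v)^s}
\newcommand{\Dv}{\langle D_v\rangle^{2s}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Maximal hypoelliptic estimates in $L^p$]{Maximal hypoelliptic estimates in $L^p$ for the linearized non-cutoff Boltzmann operator and for a linear model with measurable coefficients}
\author{Claude}
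\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-sided global hypoelliptic estimate in $L^p$, $1<p<\infty$, for W.-X. Li's linear model of the non-cutoff Boltzmann equation. The coefficients need only be measurable and temperate, and the weights are optimal for each choice of coefficients. For smooth coefficients we obtain the estimate in every Sobolev space $H^{m,p}$. We also prove its anisotropic counterpart for the linearized Boltzmann operator itself, for all $m\in\R$ and $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our starting point is the work of W.-X. Li \cite{Li} on the operator
\begin{equation}\label{P}
\cP=T+a(v)\tL+b(v),\qquad T=\partial_t+v\cdot\partial_x,\qquad 0<s<1,
\end{equation}
in $\R^{2n+1}_{t,x,v}$. The symbol of $\tL$ is $|\eta|^{2s}\omega(\eta)+|\eta|^2(1-\omega(\eta))$, where $\omega:\R^n\to[0,1]$ is smooth, vanishes for $|\eta|\le1$ and equals $1$ for $|\eta|\ge2$. We write
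\[
\jp{v}=(1+|v|^2)^{1/2},\qquad D=-i\partial,\qquad \beta=\frac{2s}{1+2s}.
\]
Li assumes that, for some $\gamma\in\R$,
\begin{gather}
C^{-1}\jp v^\gamma\le a\le C\jp v^{2s+\gamma},\qquad C^{-1}\jp v^{2s+\gamma}\le b\le C\jp v^{2s+\gamma},\label{H1}\\
|\partial^\alpha a|+|\partial^\alpha b|\le C_\alpha\jp v^{2s+\gamma-|\alpha|}\quad\text{for all }\alpha.\label{H2}
\end{gather}
His theorem states that $\nm{Qf}_{H^m}\le C_m(\nm{\cP f}_{H^m}+\nm f_{H^m})$ for $m\in\R$, when $Q$ is one of
\begin{equation}\label{QLi}
\jp v^{\frac{\gamma-2s}{1+2s}}|D_t|^\beta,\qquad \jp v^{\frac{\gamma}{1+2s}}|D_x|^\beta,\qquad \jp v^\gamma\Dv,\qquad \jp v^{2s+\gamma}.
\end{equation}

We recall where \eqref{P} comes from. For $n\ge2$ the Boltzmann collision operator is
\[
\mathcal Q(g,f)(v)=\int_{\R^n}\int_{\mathbb S^{n-1}}B\,(g_*'f'-g_*f)\,d\sigma\,dv_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,
\]
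with $f'=f(v')$, $g_*=g(v_*)$, and so on. Let $\theta$ be the angle between $\sigma$ and $v-v_*$. We take
\begin{equation}\label{B}
B=|v-v_*|^\gamma\,\mathsf b(\theta)\one_{\theta\le\pi/2},\qquad \gamma>-n,\qquad C^{-1}\le\theta^{n-1+2s}\,\mathsf b(\theta)\le C,
\end{equation}
with $\mathsf b$ measurable. Linearizing $TF=\mathcal Q(F,F)$ at $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$ leads to $T+\cL$, where
\[
\cL f=-\mu^{-1/2}\mathcal Q(\mu,\sqrt\mu f)-\mu^{-1/2}\mathcal Q(\sqrt\mu f,\mu).
\]
The operator $\cP$ is an isotropic model of $T+\cL$, and it is suggested in \cite[Remark 1.2]{Li} that the same $H^m$ estimates hold for $T+\cL$.

The earlier results closest to ours are the following. In $L^2$, the sharp exponent $\beta$ goes back to Bouchut \cite{Bo} and, for models with regular bounded coefficients, to Lerner, Morimoto and Pravda-Starov \cite{LMP} and Alexandre \cite{A}. Alexandre, H\'erau and Li \cite{AHL} proved anisotropic global estimates for $T+\cL$ in $L^2$, with $n=3$. In $L^p$, translation invariant diffusions were treated by Chen and Zhang \cite{CZ} and by Huang, Menozzi and Priola \cite{HMP}; see also the recent theory of Auscher and Niebel \cite{AN}. The maximal $L^p$ estimates that we know for coefficients depending on $v$ require uniform ellipticity, together with continuity (Niebel \cite{N}) or, when $s=1$, a VMO condition (Dong and Yastrzhembskiy \cite{DY}). For $s=1$ and measurable coefficients there are now Harnack and Aleksandrov estimates \cite{HZ,LMM}, which concern the solution rather than its top order derivatives.

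We now state our results. A measurable function $\rho:\R^n\to(0,\infty)$ is called \emph{temperate} if there are $C,N$ such that
\[
\rho(v)\le C\jp{v-u}^N\rho(u)\qquad\text{for all }u,v\in\R^n.
\]
This is a condition on size only. For instance, any measurable function comparable to a power of $\jp v$ is temperate. Let $\mathfrak Q$ consist of the five operators
\[
T,\qquad a^{\frac1{1+2s}}\jp v^{-\beta}|D_t|^\beta,\qquad a^{\frac1{1+2s}}|D_x|^\beta,\qquad a\Dv,\qquad b.
\]

\begin{theorem}\label{th1}
Let $a,b,\rho$ be temperate, with $a\le C_0b$ for some $C_0$, and let $1<p<\infty$. There is a constant $C$ such that for all $f\in\cS(\R^{2n+1})$,
\[
C^{-1}\nm{\rho\,\cP f}_{L^p}\le\sum_{Q\in\mathfrak Q}\nm{\rho\,Qf}_{L^p}\le C\nm{\rho\,\cP f}_{L^p}.
\]
\end{theorem}

Put $\nm f_{H^{m,p}}=\nm{\jp{D_{t,x,v}}^mf}_{L^p(\R^{2n+1})}$.

\begin{theorem}\label{th2}
Let $a,b$ be as in Theorem \ref{th1} and smooth, with $|\partial^\alpha a|\le C_\alpha a$ and $|\partial^\alpha b|\le C_\alpha b$ for all $\alpha$. All these conditions hold under \eqref{H1} and \eqref{H2}. Then for $m\in\R$, $1<p<\infty$ and $f\in\cS(\R^{2n+1})$,
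\[
\sum_{Q\in\mathfrak Q}\nm{Qf}_{H^{m,p}}\le C_{m,p}\big(\nm{\cP f}_{H^{m,p}}+\nm f_{H^{m,p}}\big).
\]
\end{theorem}

Li's theorem follows from the case $p=2$, since the positive powers of $\jp v^\gamma/a$ and of $\jp v^{2s+\gamma}/b$ are bounded with all their derivatives. Theorem \ref{th2} is stronger even for $p=2$. It controls $Tf$, and when $a=\jp v^{2s+\gamma}$ it improves the first three weights in \eqref{QLi} by the factors $\jp v^\beta$, $\jp v^\beta$ and $\jp v^{2s}$.

For the Boltzmann operator, let $\mathfrak Q_B$ consist of $T$, $\cL$, the four operators \eqref{QLi}, and
\[
\mathcal A_v=\jp v^\gamma\big(\jp v^2+|D_v|^2+|v\wedge D_v|^2\big)^s,\qquad
\mathcal A_x=\jp v^{\frac\gamma{1+2s}}\big(|D_x|^2+|v\wedge D_x|^2\big)^{\beta/2}.
\]
These two are defined by the standard (Kohn--Nirenberg) quantization, with $|v\wedge\eta|^2=|v|^2|\eta|^2-(v\cdot\eta)^2$. The symbol of $\mathcal A_v$ is the weight identified in \cite{AHL}.

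\begin{theorem}\label{th3}
Assume $n\ge2$, $0<s<1$ and \eqref{B}. Let $1<p<\infty$ and $l,m,N\in\R$. There is a constant $C$ such that for all $f\in\cS(\R^{2n+1})$,
\begin{align}
\sum_{Q\in\mathfrak Q_B}\nm{\jp v^lQf}_{L^p}&\le C\big(\nm{\jp v^l(T+\cL)f}_{L^p}+\nm{\jp v^{-N}f}_{L^p}\big),\label{B1}\\
\sum_{Q\in\mathfrak Q_B}\nm{Qf}_{H^{m,p}}&\le C\big(\nm{(T+\cL)f}_{H^{m,p}}+\nm f_{H^{m,p}}\big).\label{B2}
\end{align}
\end{theorem}

Thus the estimates suggested in \cite[Remark 1.2]{Li} hold for every $m$, and for every $1<p<\infty$. The estimates of \cite{AHL} correspond to $p=2$ and $m=0$.

We close the introduction with the question of optimality. In Theorem \ref{th1} the weights at infinity, the orders and the range of $p$ cannot be improved. Moreover, although \eqref{H2} can be replaced by temperance, it cannot simply be deleted.

\begin{proposition}\label{sharp}
\textup{(i)} Let $a,b,p$ be as in Theorem \ref{th1}, and let $\vartheta(v)\ge0$ be measurable and locally bounded. Suppose that $\nm{\vartheta Qf}_{L^p}\le C(\nm{\cP f}_{L^p}+\nm f_{L^p})$ on $\cS$, where $Q$ is $|D_t|^\beta$, $|D_x|^\beta$ or $\Dv$. Then, respectively,
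\[
\vartheta\le C'a^{\frac1{1+2s}}|v|^{-\beta},\qquad \vartheta\le C'a^{\frac1{1+2s}},\qquad \vartheta\le C'a\qquad\text{a.e.}
\]
If the order of $Q$ is increased, then $\vartheta=0$ a.e.

\textup{(ii)} For $a=b=1$ and $p\in\{1,\infty\}$, the estimate $\nm{Tf}_{L^p}\le C(\nm{\cP f}_{L^p}+\nm f_{L^p})$ fails.

\textup{(iii)} If $2s+\gamma>0$ and $1<p<\infty$, there are measurable $a,b$ satisfying \eqref{H1} for which the estimate $\nm{bf}_{L^p}\le C(\nm{\cP f}_{L^p}+\nm f_{L^p})$ fails.
\end{proposition}

\section{Notations and preliminary estimates}

\subsection{Notations and some basic facts}

We write $z=(t,x,v)$, with dual variable $\zeta=(\tau,\xi,\eta)$. The exponent $p\in(1,\infty)$ is fixed, and $\nm\cdot$ is the norm of $L^p(\R^{2n+1})$. The notations $\nm\cdot_2$ and $(\cdot,\cdot)$ refer to $L^2(\R^n_v)$. The signs $\lesssim$ and $\approx$ have their usual meaning. We write $S^k$ for the symbol class $S^k_{1,0}$. We use freely the $L^p$ boundedness of operators with symbol in $S^0$, the Mikhlin and Marcinkiewicz multiplier theorems, and the inequality
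\begin{equation}\label{incr}
\nm{g(\cdot+h)-g}_{L^p}\lesssim|h|^r\nm{|D|^rg}_{L^p},\qquad 0<r<1.
\end{equation}

If $\rho$ is temperate with exponent $N$, Minkowski's inequality gives
\begin{equation}\label{conv}
\nm{\rho\,(k*_vf)}\lesssim\nm{\jp v^Nk}_{L^1}\nm{\rho f}.
\end{equation}
This applies to all Fourier multipliers of negative order in $v$. Examples are $\jp{D_v}^{-r}$ for $r>0$, whose kernel we denote by $G_r\ge0$, and
\[
Z=\Dv-\tL,
\]
which has order $2s-2$. Approximating $G_1$ by test functions in \eqref{conv}, we get
\begin{equation}\label{interp}
\nm{\rho\jp{D_v}^{2s-1}f}\le\eps\nm{\rho\Dv f}+C_\eps\nm{\rho f}.
\end{equation}

\begin{lemma}\label{time}
Uniformly in $v\in\R^n$, $a_0>0$ and $g\in\cS(\R^{n+1}_{t,x})$,
\[
a_0^{1-\beta}\jp v^{-\beta}\nm{|D_t|^\beta g}_{L^p}\lesssim\nm{Tg}_{L^p}+a_0\nm g_{L^p}+a_0^{1-\beta}\nm{|D_x|^\beta g}_{L^p}.
\]
\end{lemma}

\begin{proof}
We may assume $v\ne0$. Put $y=(y_1,y_2)=(\tau+v\cdot\xi,-v\cdot\xi)$, so that $\tau=y_1+y_2$. Each of
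\[
\frac{|y_1+y_2|^\beta}{|y|^\beta},\qquad\frac{|y|^\beta}{|y_1|^\beta+|y_2|^\beta},\qquad\frac{|y_2|^\beta}{|v|^\beta|\xi|^\beta},\qquad\frac{a_0^{1-\beta}|y_1|^\beta}{a_0+iy_1}
\]
becomes a fixed Marcinkiewicz multiplier after a linear change of variables. Composing these bounds gives the result.
\end{proof}

Let $\cD$ be the space of functions $g(v)$ with $\nm{\jp v^Ng}_2<\infty$ for all $N$. Let $\cD^{2s}$ be the space of those with $v^\alpha g\in H^{2s}$ for all $\alpha$.

\begin{lemma}\label{solve}
Let $\ell(\eta)\in S^{2s}$ satisfy $\ell\ge c\jp\eta^{2s}$ with $c>0$. Let $V(v)$ be measurable and polynomially bounded, with $\operatorname{Re}V\ge0$. For each $g\in\cD$, the equation $(\ell(D_v)+V)u=g$ has a unique solution $u\in\cD$. It belongs to $\cD^{2s}$, and
\[
\nm{\jp v^Nu}_2\le C_N\nm{\jp v^Ng}_2,\qquad N\in\mathbb N,
\]
where $C_N$ depends on $c$ and the seminorms of $\ell$, but not on $V$. If $\ell=\jp\eta^{2s}$, then $|u|\le G_{2s}*|g|$.
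\end{lemma}

\begin{proof}
Suppose first that $V$ is bounded. By the Lax--Milgram theorem, $\ell(D_v-y)+V:H^s\to H^{-s}$ is invertible for $|y|\le1$. Its inverse is smooth in $y$, with bounds independent of $V$. Differentiating
\[
e^{iy\cdot v}u=(\ell(D_v-y)+V)^{-1}e^{iy\cdot v}g
\]
at $y=0$ gives the weighted estimates. The pointwise bound follows from Trotter's formula, since $e^{-r\Dv}$ preserves positivity and $|e^{-rV}|\le1$.

In general, replace $V$ by $V\one_{|v|\le k}$ and take a weak limit. Any solution $u\in\cD$ has $\ell(D_v)u\in\cD$, hence $u\in\cD^{2s}$. Pairing the equation with $u$ then gives uniqueness.
\end{proof}

The passage from $L^2$ to $L^p$ will not use kernel estimates. On a $\sigma$-finite measure space, call an operator $A$ \emph{admissible} if $-A$ generates an exponentially decaying $C_0$ semigroup on $L^2$ whose elements preserve positivity and are contractions for the norms of $L^1$ and $L^\infty$. The Coifman--Weiss transference theorem (\cite{CW}, \cite[Section 10.7]{HNVW}) gives, for every admissible $A$,
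\begin{equation}\label{BIP}
\nm{A^{iy}}_{L^q\to L^q}\le C_qe^{\pi|y|},\qquad y\in\R,\quad 1<q<\infty.
\end{equation}
Interpolating against imaginary powers is a classical device of Stein; see \cite{AB} for its use with Schr\"odinger operators. We need the following form of it.

\begin{lemma}\label{extra}
Let $A,P$ be admissible, and suppose that $\nm{A^NP^{-N}}_{L^2\to L^2}\le C_N$ for all $N\in\mathbb N$. Then $\nm{AP^{-1}g}_{L^p}\le C\nm g_{L^p}$ for $g\in L^2\cap L^p$, where $C$ depends only on $p$ and the $C_N$.
\end{lemma}

\begin{proof}
For $N$ large we have $\frac1p=(1-\frac1N)\frac1q+\frac1{2N}$ with $1<q<\infty$. The family
\[
U(w)=e^{w^2}A^w(1+\eps A)^{-N-1}P^{-w},\qquad 0\le\operatorname{Re}w\le N,
\]
is bounded and strongly continuous on $L^2$, and holomorphic inside the strip. By \eqref{BIP}, $U(iy)$ is bounded on $L^q$, and
\[
U(N+iy)=e^{(N+iy)^2}(1+\eps A)^{-N-1}A^{iy}(A^NP^{-N})P^{-iy}
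\]
is bounded on $L^2$, uniformly in $y$ and $\eps>0$. Stein's interpolation theorem bounds $U(1)$ on $L^p$. Let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

\subsection{Commutators with Bessel potentials}

For $y\in\R^{2n+1}$ put $\mathsf t_yf=f(\cdot-y)$ and $Q_y=\mathsf t_{-y}Q\,\mathsf t_y$. All our operators commute with translations in $(t,x)$. So in the applications only $y\in\R^n_v$ matters, and $Q_y$ is $Q$ with its coefficients evaluated at $v+y$.

\begin{lemma}\label{Hm}
Let $\mathcal C,Q:\cS\to L^p$ be linear and continuous, and set $R(f)=\nm{(T+\mathcal C)f}+\nm f$. Suppose that $\mathcal C_yf$ and $Q_yf$ are smooth in $y$, and that for all $\alpha$ and $f\in\cS$,
\begin{equation}\label{dom}
\nm{\partial_y^\alpha\mathcal C_yf}+\nm{\partial_y^\alpha Q_yf}\le C_\alpha\jp y^{C_\alpha}R(f).
\end{equation}
Then $\nm{Qf}_{H^{m,p}}+\nm{Tf}_{H^{m,p}}\lesssim\nm{(T+\mathcal C)f}_{H^{m,p}}+\nm f_{H^{m,p}}$ for every $m\in\R$.
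\end{lemma}

\begin{proof}
Let $\Lambda=\jp{\eps D_z}$ with $0<\eps\le1$. We claim that
\begin{equation}\label{conj}
\nm{\Lambda^mQ\Lambda^{-m}g-Qg}\le C\eps R(g),\qquad g\in\cS,
\end{equation}
and likewise for $\mathcal C$. Let $G$ be the distribution kernel of $\jp{D_z}^{-m}$, and put $F(y)=Q_yg$. Then
\[
Q\Lambda^{-m}g=\int G(y)\,\mathsf t_{\eps y}F(\eps y)\,dy.
\]
Expand $F$ by Taylor's formula up to order $N$, and apply $\Lambda^m$. The constant term gives $Qg$. A term with $0<|\alpha|<N$ gives $\eps^{|\alpha|}q_\alpha(\eps D_z)\partial^\alpha F(0)$, where $q_\alpha=c_\alpha\jp\zeta^m\partial^\alpha\jp\zeta^{-m}$ is a Mikhlin multiplier. The remainder is
\[
\eps^N\sum_{|\alpha|=N}\Lambda^m\int y^\alpha G(y)\,\mathsf t_{\eps y}F_\alpha(\eps y)\,dy,
\]
where the $F_\alpha$ obey the same kind of bounds as $F$. Fix an integer $k\ge|m|$. For $N$ large, $y^\alpha G$ has $2k$ continuous, rapidly decreasing derivatives. Since $\Lambda^{2k}\mathsf t_{\eps y}=(1-\triangle_y)^k\mathsf t_{\eps y}$ and $\Lambda^{m-2k}$ is bounded, integration by parts bounds the remainder by $C\eps^NR(g)$. This proves \eqref{conj}.

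Next, $\Lambda^mT\Lambda^{-m}-T$ is the Mikhlin multiplier $m\eps^2\xi\cdot\eta/\jp{\eps\zeta}^2$. For $g=\Lambda^mf$ we therefore have
\[
R(g)\le\nm{\Lambda^m(T+\mathcal C)f}+C\nm g+C\eps R(g).
\]
Fix $\eps$ so small that the last term is absorbed. Then $\nm{\Lambda^m\cdot}$ is equivalent to the $H^{m,p}$ norm, and $\nm{\Lambda^mQf}+\nm{\Lambda^m\mathcal Cf}\lesssim R(g)$ by \eqref{dom} and \eqref{conj}. Finally, $T=(T+\mathcal C)-\mathcal C$.
\end{proof}

\section{Proof of the results for the model}

The main step is the following estimate for uniformly elliptic measurable coefficients. It is proved in the first two subsections. The third introduces the weights, and the last deals with optimality.

\begin{proposition}\label{core}
Let $a_0,b_0>0$, and let $a(v),b(v)$ be measurable, with $a/a_0$ and $b/b_0$ taking values in $[K^{-1},K]$. Then for $f\in\cS(\R^{2n+1})$,
\[
\nm{Tf}+a_0\nm{\Dv f}+a_0^{1-\beta}\nm{|D_x|^\beta f}+b_0\nm f\le C\nm{(T+a\Dv+b)f},
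\]
where $C$ depends only on $n,s,p,K$.
\end{proposition}

After a dilation in $(t,x)$ we may assume $a_0=1$. Put
\[
\lambda=\jp\xi^\beta,\qquad \ell_0=\jp\eta^{2s},\qquad \ell_1=(\lambda^{1/s}+|\eta|^2)^s.
\]
We use the same letters for the corresponding Fourier multipliers, and define
\[
P_0=T+a\ell_0,\qquad P_1=T+a\ell_1,\qquad W=T+\lambda.
\]
The reason for introducing $\ell_1$ is that it satisfies
\begin{equation}\label{l1}
\ell_1\ge\lambda,\qquad 0\le\ell_1-\ell_0\le\lambda,\qquad|(\xi\cdot\partial_\eta)^j\ell_1|\le C_j\lambda^j\ell_1\quad(j\ge1).
\end{equation}
The last bound holds because $|\xi|\le\lambda^{1+1/(2s)}$. It will allow us to commute with $W$ any number of times. No derivative falls on $a$ in this process, since $[W,a]=0$.

\subsection{The first part of the proof of Proposition \ref{core}}

We take the Fourier transform in $(t,x)$ and regard $(\tau,\xi)$ as parameters. Thus $T$ is multiplication by $i(\tau+v\cdot\xi)$.

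\begin{lemma}\label{L2}
For $f\in\cD^{2s}$ and integers $k\ge0$ we have, uniformly in $(\tau,\xi)$,
\[
\lambda\nm f_2\le C\nm{P_0f}_2,\qquad\nm{W^{k+1}f}_2\le C_k\nm{W^kP_1f}_2.
\]
\end{lemma}

\begin{proof}
Since $T/a$ is purely imaginary,
\begin{equation}\label{energy}
(\ell_jf,f)=\operatorname{Re}(a^{-1}P_jf,f)\lesssim\nm{P_jf}_2\nm f_2,\qquad j=0,1.
\end{equation}
In particular $\lambda\nm f_2\lesssim\nm{P_1f}_2$. As in the constant coefficient case \cite{Bo}, we expand a square:
\[
\nm{a^{-1/2}P_1f}_2^2=\nm{a^{-1/2}Tf}_2^2+\nm{a^{1/2}\ell_1f}_2^2+2\operatorname{Re}(Tf,\ell_1f).
\]
The cross term does not contain $a$. It equals $((\xi\cdot\partial_\eta\ell_1)f,f)$, which is $O(\lambda(\ell_1f,f))=O(\nm{P_1f}_2^2)$ by \eqref{l1} and \eqref{energy}. Hence
\begin{equation}\label{max2}
\nm{Wf}_2+\nm{\ell_1f}_2\lesssim\nm{P_1f}_2.
\end{equation}
We apply this to $W^kf$ and use the identity
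\[
P_1W^k=W^kP_1-a\sum_{j=1}^k\binom kj\big((-\xi\cdot\partial_\eta)^j\ell_1\big)W^{k-j}.
\]
For $E_k=\nm{W^{k+1}f}_2+\nm{\ell_1W^kf}_2$ we obtain
\[
E_k\lesssim\nm{W^kP_1f}_2+\sum_{j=1}^k\lambda^jE_{k-j}.
\]
Since $\lambda\le|W|$, induction gives $E_k\lesssim\nm{W^kP_1f}_2$. This is the second assertion.

For $|\xi|\le1$ the first assertion follows from \eqref{energy}. Let $|\xi|\ge1$ and $r>0$. The slab $|\tau+v\cdot\xi|<r|\xi|$ is disjoint from its translate by $2r\xi/|\xi|$. Comparing $f$ with its translate and using \eqref{incr}, we get
\[
\nm f_2\lesssim(r|\xi|)^{-1}\nm{Tf}_2+r^s\nm{|D_v|^sf}_2.
\]
By \eqref{max2} and \eqref{l1}, $\nm{Tf}_2\lesssim\nm{P_0f}_2+\lambda\nm f_2$. Taking $r=L\lambda^{-1/(2s)}$ and using \eqref{energy}, we find
\[
\lambda\nm f_2\lesssim L^{-1}\big(\nm{P_0f}_2+\lambda\nm f_2\big)+L^s\big(\lambda\nm f_2\nm{P_0f}_2\big)^{1/2}.
\]
It remains to choose $L$ large.
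\end{proof}

\subsection{End of the proof of Proposition \ref{core}}

We work with the measure $dz/a(v)$, whose Lebesgue norms are equivalent to the usual ones. We first check that $\lambda$, $W$ and the closures of $P_0$, $P_1$ are admissible.

By Bochner subordination, $\lambda,\ell_0,\ell_1$ are real continuous negative definite functions. The semigroups $e^{-r\lambda}$ and $e^{-rT}$ commute and act at fixed $v$, so $\lambda$ and $W$ are admissible. The operator $a\ell_j$ is the self-adjoint operator on $L^2(dz/a)$ associated with the Dirichlet form $\int(\ell_jf)\bar f\,dz$. Hence $e^{-ra\ell_j}$ preserves positivity and contracts $L^1(dz/a)$ and $L^\infty$.

On $D(T)\cap D(\ell_j)$, the operator $P_j-K^{-1}$ is accretive. Let $\mathcal E$ be the dense space of all $g$ such that $\jp v^Ng\in L^2(\R^{2n+1})$ for every $N$, and whose Fourier transform has bounded support in $(\tau,\xi)$. Lemma \ref{solve}, with $V=i(\tau+v\cdot\xi)/a$, shows that every $g\in\mathcal E$ equals $P_jf$ for some $f\in\mathcal E\cap D(\ell_j)$. So the closure of $P_j$ is maximal accretive. By Trotter's formula its semigroup is the strong limit of $(e^{-rT/k}e^{-ra\ell_j/k})^k$. It is therefore admissible, and $P_j^{-1}\mathcal E\subset\mathcal E$.

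By Lemma \ref{L2} and Plancherel's theorem, the operators $\lambda^NP_0^{-N}=(\lambda P_0^{-1})^N$ and $W^NP_1^{-N}$ are bounded for the $L^2$ norm on $\mathcal E$. Since $\lambda^N$ and $W^N$ are closed, they are bounded on $L^2$. Lemma \ref{extra} gives, for $f\in\cS$,
\begin{equation}\label{Lp}
\nm{\lambda f}\lesssim\nm{P_0f},\qquad\nm{Wf}\lesssim\nm{P_1f}.
\end{equation}
The function $\psi=\jp\eta^{2s}-|\eta|^{2s}$ satisfies $|\partial^\alpha\psi|\lesssim|\eta|^{-|\alpha|}$. Hence
\[
(\ell_1-\ell_0)/\lambda=\psi(\lambda^{-1/(2s)}\eta)-\lambda^{-1}\psi(\eta)
\]
is a Marcinkiewicz multiplier, and $\nm{P_1f}\lesssim\nm{P_0f}+\nm{\lambda f}$. Together with \eqref{Lp} and $a\ell_0=P_0-T$, this yields
\begin{equation}\label{P0}
\nm{Tf}+\nm{\Dv f}+\nm{|D_x|^\beta f}\lesssim\nm{P_0f}.
\end{equation}
Finally, multiply $(P_0+b)f$ by $\bar f|f|^{p-2}/a$, integrate and take real parts. The transport term vanishes, and $\ell_0$ is accretive on $L^p(dz)$. Thus $b_0\nm f\lesssim\nm{(P_0+b)f}$. With \eqref{P0}, this proves the proposition.\qed

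\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Let $a,b,\rho$ be as in Theorem \ref{th1}, and put
\[
\mathcal N(f)=\nm{\rho Tf}+\nm{\rho a\Dv f}+\nm{\rho a^{1-\beta}|D_x|^\beta f}+\nm{\rho bf}.
\]

\begin{lemma}\label{loc}
For $f\in\cS$ we have $\mathcal N(f)\lesssim\nm{\rho\cP f}+\nm{\rho af}$.
\end{lemma}

\begin{proof}
Fix a nonzero test function $\chi$ supported in the unit ball, and let $\chi_u(v)=\chi(v-u)$. Let $a_u,b_u$ equal $a,b$ for $|v-u|\le1$, and $a(u),b(u)$ elsewhere. Then
\[
(T+a_u\Dv+b_u)\chi_uf=\chi_u(\cP+aZ)f+a_u[\Dv,\chi_u]f.
\]
For every $N$ the operator $[\Dv,\chi]\jp{D_v}^{1-2s}\jp v^N$ has symbol in $S^0$. So, uniformly in $u$,
\[
\nm{[\Dv,\chi_u]f}\lesssim\nm{\jp{v-u}^{-N}\jp{D_v}^{2s-1}f}.
\]
Apply Proposition \ref{core} to $\chi_uf$ with $a_0=a(u)$ and $b_0=b(u)$; by temperance, $K$ is independent of $u$. Multiply by $\rho(u)$ and take the $L^p$ norm in $u$. For $N$ large this gives
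\[
\mathcal N(f)\lesssim\nm{\rho\cP f}+\nm{\rho aZf}+\nm{\rho a\jp{D_v}^{2s-1}f}.
\]
We conclude by \eqref{conv} and \eqref{interp}.
\end{proof}

The term $\nm{\rho af}$ may be as large as $\nm{\rho bf}$, and $\tL$ need not be accretive in $L^p$. We remove this term by a separate estimate for low frequencies.

\begin{lemma}\label{low}
Assume $a(0)=1$. For every real $\phi\in C_0^\infty(\R^{2n+1})$ and every $N$,
\[
\Big|\int f\phi\,dz\Big|\le C\int\jp z^{-N}|\cP f|\,dz,\qquad f\in\cS.
\]
The constant depends on $a,b$ only through $C_0$ and the temperance constants of $a$.
\end{lemma}

\begin{proof}
Since $b/a\ge1/C_0$, Lemma \ref{solve} provides an inverse $R(\tau,\xi)$ of
\[
\tL+a^{-1}\big(b-i(\tau+v\cdot\xi)\big)
\]
on $\cD$, with uniform bounds. The resolvent identity gives $\partial_\tau R=iRa^{-1}R$ and $\partial_\xi R=iRa^{-1}vR$. As $1/a$ is polynomially bounded, all derivatives of $R$ are continuous on $\cD$, uniformly in $(\tau,\xi)$. Applying $R$ to the partial Fourier transform of $\phi$, we obtain a solution of
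\[
-a^{-1}Tu+\tL u+a^{-1}bu=\phi
\]
which satisfies, for $q=2$,
\begin{equation}\label{boot}
\sup_{t,x}\jp{(t,x)}^k\nm{\jp v^k\partial_{t,x}^\alpha u}_{L^q_v}\le C_{k,\alpha}\qquad\text{for all }k,\alpha.
\end{equation}
The equation can be written $(\Dv+b/a)u=\phi+a^{-1}Tu+Zu$. So the last assertion of Lemma \ref{solve} gives
\[
|\partial_{t,x}^\alpha u|\le G_{2s}*_v\big|\partial_{t,x}^\alpha(\phi+a^{-1}Tu+Zu)\big|.
\]
We have $\jp v^kG_{2s}\in L^r$ when $0\le1-1/r\le s/n$. By Young's inequality, \eqref{boot} for $q$ implies \eqref{boot} for $q_1$, where $1/q_1=\max(1/q-s/n,0)$. After finitely many steps we reach $q=\infty$. The lemma follows from $\int f\phi\,dz=\int(\cP f)\,\bar u\,a^{-1}dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $z_0=(t_0,x_0,v_0)$ put
\[
f_z(z_0)=f\Big(t_0+\frac t{a(v_0)},\ x_0+\frac{x+tv_0}{a(v_0)},\ v_0+v\Big).
\]
Let $\phi_r\ge0$ be a test function of integral $1$ supported in $|z|\le r\le1$, and set $\Pi_rf=\int f_z\,\phi_r(z)\,dz$.

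For fixed $z_0$, this change of variables turns $\cP/a(v_0)$ into an operator of the form \eqref{P} in $z$, with coefficients $a(v_0+\cdot)/a(v_0)$ and $b(v_0+\cdot)/a(v_0)$. Lemma \ref{low} gives, uniformly in $z_0$,
\[
a(v_0)|\Pi_rf(z_0)|\le C_{r,N}\int\jp z^{-N}|(\cP f)_z(z_0)|\,dz.
\]
For fixed $z$, the map $g\mapsto g_z$ is an isometry of $L^p$ which shifts the velocity by $v$. Minkowski's inequality and the temperance of $\rho$ therefore give $\nm{\rho a\Pi_rf}\le C_r\nm{\rho\cP f}$.

Next, split $f_z-f$ into increments in $v$, in $x$ and along $T$, and take the norm in $(t_0,x_0)$ first. By \eqref{conv} and \eqref{incr}, for $N$ large,
\[
\nm{\rho a(f_z-f)}\lesssim\Big(\nm{\jp\cdot^N(G_{2s}(\cdot+v)-G_{2s})}_{L^1}+|x|^\beta+|t|\Big)\mathcal N(f).
\]
The factor in parentheses tends to $0$ with $z$. Choosing $r$ small, we get
\[
\nm{\rho af}\le\eps\mathcal N(f)+C_\eps\nm{\rho\cP f}.
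\]
Lemma \ref{loc} now yields $\mathcal N(f)\lesssim\nm{\rho\cP f}$. The term with $|D_t|^\beta$ is controlled by Lemma \ref{time} with $a_0=a(v)$. The reverse inequality follows from $\cP=T+a\Dv-aZ+b$, \eqref{conv} and $a\le C_0b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Each of the coefficients $c=a,\ b,\ a^{1-\beta},\ a^{1-\beta}\jp v^{-\beta}$ satisfies $|\partial^\alpha c(v+y)|\le C_\alpha\jp y^Nc(v)$. So Theorem \ref{th1} gives \eqref{dom} for $\mathcal C=a\tL+b$ and every $Q\in\mathfrak Q\setminus\{T\}$, and Lemma \ref{Hm} applies.

It remains to check the hypotheses under \eqref{H1} and \eqref{H2}. Only those on $a$ need an argument. For $|\alpha|\ge2$ we have $|\partial^\alpha a|\lesssim\jp v^{2s+\gamma-2}\lesssim a$. If $|h|\le\jp v/2$, positivity and Taylor's formula give, as in Glaeser's inequality,
\[
a(v+h)\le a(v+h)+a(v-h)\le2a(v)+C|h|^2\jp v^{2s+\gamma-2}\lesssim\jp h^2a(v).
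\]
If $|h|>\jp v/2$, then \eqref{H1} bounds $a(v+h)/a(v)$ by a power of $\jp h$, up to a constant. Thus $a$ is temperate. Finally,
\[
|\partial a(v)|\lesssim\sup_{|h|\le1}(a+|\partial^2a|)(v+h)\lesssim a(v).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

(i) Let $v_0\ne0$ be a Lebesgue point of $\vartheta$, let $a_0=a(v_0)$, and fix a nonzero test function $\phi$ which is radial in $x$. Put
\[
f_r=\phi\big(r^{-2s}a_0t,\ r^{-1-2s}a_0(x-tv_0),\ r^{-1}(v-v_0)\big).
\]
We have $a\approx a_0$ for $|v-v_0|\le1$, and the kernel of $\tL$ decreases rapidly away from $0$. Hence
\[
\limsup_{r\to0}\ r^{2s}\big(\nm{\cP f_r}+\nm{f_r}\big)/\nm{f_r}\le Ca_0,
\]
with $C$ independent of $v_0$. In the rescaled variables, the three operators $r^{2s}Q$ become
\[
a_0^\beta|rD_t-v_0\cdot D_x|^\beta,\qquad a_0^\beta|D_x|^\beta,\qquad(r^2+|D_v|^2)^s.
\]
By Fatou's lemma we get, respectively, $\vartheta(v_0)a_0^\beta|v_0|^\beta\lesssim a_0$, $\vartheta(v_0)a_0^\beta\lesssim a_0$ and $\vartheta(v_0)\lesssim a_0$. A higher order produces an additional negative power of $r$, which forces $\vartheta(v_0)=0$.

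(ii) Apply the estimate to $f(t,v)\phi(\eps x)$ and let $\eps\to0$. Both $Z$ and $(\partial_t+\Dv)^{-1}$ have integrable kernels. So $q=i\tau/(i\tau+\jp\eta^{2s})$ would be bounded on $\cS$ for the $L^1$ or the $L^\infty$ norm, and would be the Fourier transform of a finite measure. The dilates $q(r^{2s}\tau,r\eta)$ come from measures with the same total variation. By weak compactness, their limit $i\tau/(i\tau+|\eta|^{2s})$ as $r\to\infty$ would agree a.e. with a continuous function. This is false at the origin.

(iii) Let $\chi\ne0$ be a test function supported in the unit ball. Let $\pi_k$ be smooth, $1$-periodic, of mean $1$ and supported in $[0,1/k]+\mathbb Z$. Put
\[
h_k(v)=\chi(v)\pi_k(L_kv_1),\qquad E_k=\operatorname{supp}h_k,\qquad f_k=(1+\tL)^{-1}h_k\in\cS(\R^n).
\]
For fixed $k$, $h_k$ tends weakly to $\chi$ in $L^p$ as $L_k\to\infty$. The operator $(1+\tL)^{-1}$ is compact on functions supported in the unit ball. So we can choose $L_k\ge1$ such that $f_k\to(1+\tL)^{-1}\chi\ne0$ in $L^p$. Since $|E_k|\lesssim1/k$, it follows that $\nm{f_k}_{L^p(E_k)}\to0$.

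Take points $u_k$ with $|u_1|\ge8$ and $|u_{k+1}|\ge4|u_k|$. Let $b=\jp v^{2s+\gamma}$. Let $a=\jp v^\gamma$ on $\bigcup_k(u_k+E_k)$, and $a=b$ elsewhere. Put $g_k=f_k(\cdot-u_k)/b(u_k)$. From $a\tL+b=a(1+\tL)+(b-a)$ we get
\[
\nm{(a\tL+b)g_k}_{L^p}\lesssim\jp{u_k}^{-2s}\nm{h_k}_{L^p}+\nm{f_k}_{L^p(E_k)}+\nm{bf_k}_{L^p(|v|\ge|u_k|/2)}.
\]
This tends to $0$ if $|u_k|$ grows fast enough. Also $\nm{g_k}_{L^p}\to0$, while $\liminf\nm{bg_k}_{L^p}>0$. Testing with $g_k(v)\phi(\eps t,\eps x)$ and letting $\eps\to0$ disproves the estimate.\qed

\section{Proof of the result for the Boltzmann operator}

We split $\cL$ by means of the Carleman representation, in the spirit of \cite{GS,AHL}. We then localize to the balls of the metric of Gressman and Strain \cite{GS}, and use the change of variables of Imbert and Silvestre \cite{IS} to make the kernel uniformly elliptic.

\subsection{The kernel of the collision operator}

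Put $M=\sqrt\mu$. Since $MM_*=M'M_*'$, we have $\cL=\cJ+\nu+\cK$, where
\[
\cJ f=\iint BM_*M_*'(f-f'),\quad \nu=\iint BM_*(M_*-M_*'),\quad \cK f=\iint BM_*(Mf_*-M'f_*').
\]
These integrals are limits of integrals over $\theta\ge\eps$. The computations below are made with this cutoff, which is removed after symmetrization. Write $\hat h=h/|h|$ and, for a small $c>0$,
\[
J_0(v,h)=\jp v^{1+\gamma+2s}|h|^{-n-2s}e^{-c(v\cdot\hat h)^2-c|h|^2}.
\]

\begin{lemma}\label{kernel}
\textup{(i)} We have $\cJ f(v)=\mathrm{p.v.}\int J(v,h)(f(v)-f(v+h))\,dh$, where $J(v,h)=J(v+h,-h)\ge0$ and
\[
|\partial_v^\alpha J|\lesssim J_0,\qquad|\partial_v^\alpha(J(v,h)-J(v,-h))|\lesssim|h|J_0.
\]
Moreover $J\gtrsim J_0$ when $|h|\le1$ and $|v\cdot\hat h|\le1$.

\textup{(ii)} We have $|\partial^\alpha\nu|\lesssim\jp v^{\gamma+2s}$ and $\nu\ge c\jp v^{\gamma+2s}-C\jp v^\gamma$.

\textup{(iii)} We have $\cK f(v)=\int k_2(v,w)f(v+w)\,dw$, with $|\partial_v^\alpha k_2|\lesssim|w|^\gamma e^{-c|v|^2-c|w|^2}$.
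\end{lemma}

\begin{proof}
We use two classical formulas; see \cite{ADVW} and the appendix of \cite{AHL}. The cancellation lemma states that
\[
\iint B(g_*'-g_*)\,d\sigma\,dv_*=C_B\,|\cdot|^\gamma*g.
\]
In the Carleman variables $v'=v+h$, $v_*'=v+w$, $v_*=v+w+h$, with $h\in\R^n$ and $w\in h^\perp$, the measure $B\,d\sigma\,dv_*$ becomes $k\,dw\,dh$, where
\[
k=2^{n-1}|h|^{-1}|w+h|^{2-n}B\approx\one_{|w|\ge|h|}\,|w|^{1+\gamma+2s}|h|^{-n-2s}.
\]
The function $k$ depends only on $|h|$ and $|w|$.

(i) Let $r=v\cdot\hat h$ and $v_\perp=v-r\hat h$. Then
\[
J=(2\pi)^{-n/2}e^{-(r^2+(r+|h|)^2)/4}\,I,\qquad I=\int_{h^\perp}k\,e^{-|v_\perp+w|^2/2}\,dw.
\]
This formula shows the symmetry of $J$. Since $1+\gamma+2s>1-n$, we have
\[
|\partial_v^\alpha I|\lesssim|h|^{-n-2s}\jp{v_\perp}^{1+\gamma+2s},
\]
and for $|h|\le1$ the function $I$ is also bounded below by a multiple of the right side. Note that $\jp{v_\perp}\le\jp v\le\jp{v_\perp}\jp r$ and $r^2+(r+|h|)^2\ge(r^2+|h|^2)/3$. This gives the upper and lower bounds on $J$. Changing $h$ to $-h$ leaves $I$ unchanged and replaces $(r+|h|)^2$ by $(r-|h|)^2$, which gives the bound on the difference.

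(ii) Split the angular integral at $\theta=\jp{v-v_*}^{-1}$, and use Taylor's formula for small $\theta$. The azimuthal mean of $v_*'-v_*$ has length $|v-v_*|\sin^2(\theta/2)$. Therefore
\[
\Big|\int B(g_*-g_*')\,d\sigma\Big|\lesssim\nm g_{C^2}|v-v_*|^\gamma\jp{v-v_*}^{2s}.
\]
By translation invariance, derivatives of $\nu$ fall on the factors $M$, and the upper bounds follow. Next,
\[
\nu=\frac12\iint B(M_*-M_*')^2-\frac{C_B}2\,|\cdot|^\gamma*\mu,
\]
and the last term is $O(\jp v^\gamma)$. The set of $h$ with $\frac12\le|h|\le1$ and $0\le r\le1$ has measure $\gtrsim\jp v^{-1}$. On it, $M_*/M_*'=e^{-v\cdot h/2-|h|^2/4}\le e^{-1/16}$, so $(M_*-M_*')^2\gtrsim M_*M_*'$. The lower bound now follows from (i).

(iii) Write
\[
\cK f=M\iint B\big((Mf)_*-(Mf)_*'\big)+\iint B(MM_*'-M'M_*)f_*',
\]
and put $\Phi(h)=M(v+h)M(v+w+h)$. Apply the cancellation lemma to the first term, and exchange the integrations in $h$ and $w$ in the second. This gives
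\[
k_2=-C_B|w|^\gamma\Phi(0)+\int_{w^\perp}\frac{|h|}{|w|}\,k\,\Big(\Phi(0)-\frac{\Phi(h)+\Phi(-h)}2\Big)dh.
\]
For $|h|\le|w|$ we have $|v|+|w|\lesssim|v+h|+|v+w+h|$. So all derivatives of $\Phi$ in $(v,h)$ are $O(e^{-2c|v|^2-2c|w|^2})$ there. The integral and its $v$-derivatives are thus bounded by this Gaussian times $|w|^{\gamma+2}$.
\end{proof}

\subsection{A local estimate}

For a function $\kappa(v,h)$ put
\[
L_\kappa F(v)=\mathrm{p.v.}\int\kappa(v,h)\,\frac{F(v)-F(v+h)}{|h|^{n+2s}}\,dh,\qquad E(F)=\nm{\Dv F}+\nm{|D_x|^\beta F}.
\]
Let $\Sigma=\{h:|h\cdot e|\le|h|/2\}$, where $e$ is a unit vector. We use two known results on bounded, measurable, even kernels $\kappa=\kappa(h)$. First, for complex valued $\kappa$, the theorem of Ba\~nuelos and Bogdan \cite[Theorem 1]{BB} gives
\begin{equation}\label{BB}
\nm{L_\kappa F}\le C_{n,s,p}\sup|\kappa|\ \nm{|D_v|^{2s}F}.
\end{equation}
Second, if $c\one_\Sigma\le\kappa\le C$, the main theorem of Chen and Zhang \cite{CZ} gives
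\begin{equation}\label{CZ}
E(F)\lesssim\nm{(T+L_\kappa)F}+\nm F,\qquad F\in\cS,
\end{equation}
with a constant depending only on $n,s,p,c,C$. It is enough to assume the lower bound for $|h|\le1$, since larger jumps contribute a bounded operator.

We now consider kernels which satisfy, for $|v|\le1$ and all $\alpha,N$,
\begin{equation}\label{kappa}
|\partial_v^\alpha\kappa(v,h)|\le C_{\alpha,N}\jp h^{-N},\qquad|\kappa(v,h)-\kappa(v,-h)|\le C|h|.
\end{equation}

\begin{lemma}\label{local}
Let $\kappa\ge0$ satisfy \eqref{kappa}, with $\kappa(0,h)\ge c>0$ for $h\in\Sigma$, $|h|\le1$. There are $\delta\in(0,\frac14]$ and a test function $\chi(v)$ equal to $1$ for $|v|\le\delta$ such that, for all $N\ge0$ and $F\in\cS$,
\begin{equation}\label{loc1}
E(\chi F)\lesssim R:=\nm{\one_{|v|\le1}(T+L_\kappa)F}+\nm{\jp v^{-N}F}.
\end{equation}
Here $\delta$, $\chi$ and the constant depend on $\kappa$ only through $c$ and the constants in \eqref{kappa}. Moreover, every kernel $\kappa'$ satisfying \eqref{kappa}, of any sign, obeys
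\begin{equation}\label{loc2}
\nm{\one_{|v|\le\delta/2}L_{\kappa'}F}\lesssim\nm{\Dv\chi F}+\nm{\jp v^{-N}F},
\end{equation}
with a constant linear in finitely many of its constants in \eqref{kappa}.
\end{lemma}

\begin{proof}
Let $\kappa^e$ be the even part in $h$ of $\kappa\one_{|h|\le1}$. We begin with three observations.

(a) Suppose $\tilde\kappa$ is even in $h$, is supported in $|v|\le4\delta$, and satisfies $|(\delta\partial_v)^\alpha\tilde\kappa|\le\eps$ for $|\alpha|\le n+1$. Then $\nm{L_{\tilde\kappa}H}\le C\eps\nm{\Dv H}$, with $C$ independent of $\delta$. To see this, write $\tilde\kappa$ as a Fourier integral in $v/\delta$ and apply \eqref{BB} to each frequency.

(b) By \eqref{kappa} and \eqref{incr}, we have $\nm{\one_{|v|\le1}(L_\kappa-L_{\kappa^e})H}\lesssim\nm{\jp{D_v}^sH}$, because $|h|^{1+s-n-2s}$ is integrable near $0$.

(c) If $H$ vanishes within distance $d\le1$ of a set $U\subset\{|v|\le1\}$, then $\nm{\one_UL_\kappa H}\lesssim d^{-2s}\nm{\jp v^{-N}H}$.

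These observations do not use the sign of the kernel. Writing $F=\chi F+(1-\chi)F$, we obtain \eqref{loc2} from them.

To prove \eqref{loc1}, fix a cutoff $\psi$ equal to $1$ for $|v|\le2$ and supported in $|v|\le4$, and put
\[
\kappa_1(v,h)=\kappa^e(0,h)+\psi(v/\delta)\big(\kappa^e(v,h)-\kappa^e(0,h)\big).
\]
The second term satisfies (a) with $\eps=C\delta$. Hence we may fix $\delta$ so small that \eqref{CZ} holds for $\kappa_1$.

Let $r_j=(2-2^{-j})\delta$. Choose cutoffs $\chi_j$ equal to $1$ for $|v|\le r_j$, supported in $|v|\le(r_j+r_{j+1})/2$, and with $\nm{\chi_j}_{C^2}\lesssim4^j$. For $H_j=\chi_jF=\chi_jH_{j+1}$ we have
\begin{align*}
(T+L_{\kappa_1})H_j={}&\chi_j(T+L_\kappa)F+[L_{\kappa_1},\chi_j]H_{j+1}\\
&+\chi_j(L_{\kappa^e}-L_\kappa)H_{j+1}-\chi_jL_\kappa(F-H_{j+1}).
\end{align*}
The commutator is given by
\[
[L_{\kappa_1},\chi_j]H=H\,L_{\kappa_1}\chi_j-\int\kappa_1\,\frac{(\chi_j(v)-\chi_j(v+h))(H(v)-H(v+h))}{|h|^{n+2s}}\,dh,
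\]
and its norm is $\lesssim4^j\nm{\jp{D_v}^sH}$. Using (b), (c) and $\nm{\jp{D_v}^sH}^2\lesssim E(H)\nm H$, we get
\[
E(H_j)\le C4^j\big(R+\nm{\jp{D_v}^sH_{j+1}}\big)\le\tfrac1{32}E(H_{j+1})+C16^jR.
\]
For fixed $F$ we have $E(H_j)=O(4^j)$. Iteration therefore gives $E(H_0)\lesssim R$, and we take $\chi=\chi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Let $\mathcal R=\nm{\jp v^l(T+\cL)f}+\nm{\jp v^{-N}f}$. We shall prove that
\begin{equation}\label{goal}
\nm{\jp v^l\partial_y^\alpha Q_yf}\le C_\alpha\jp y^{C_\alpha}\mathcal R,\qquad y\in\R^n,
\end{equation}
for every $\alpha$ and every $Q\in\mathfrak Q_B\setminus\{T\}$. The case $\alpha=0$, $y=0$ gives \eqref{B1}. The case $l=N=0$ and Lemma \ref{Hm} give \eqref{B2}.

\smallskip
\emph{Step 1. Terms of order zero.} By Lemma \ref{kernel}(iii) and Young's inequality, \eqref{goal} holds for $Q=\cK$. Let $\rho=\jp v^{pl+(p-1)(\gamma+2s)}$. By convexity,
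\[
\operatorname{Re}\big((f-f')\bar f|f|^{p-2}\big)\ge\tfrac1p\big(|f|^p-|f'|^p\big).
\]
The positivity and symmetry of $J$ then give
\[
\operatorname{Re}\int\big((T+\cJ+\nu)f\big)\,\bar f|f|^{p-2}\rho\,dz\ge\int\Big(\nu\rho+\frac1p\cJ\rho\Big)|f|^p\,dz.
\]
Split $J$ into its even and odd parts in $h$. Since $\int_{\mathbb S^{n-1}}e^{-c(v\cdot\sigma)^2}d\sigma\lesssim\jp v^{-1}$, we find
\[
|\cJ\rho|\lesssim\jp v^{-1}\rho\int|h|^2\jp h^CJ_0\,dh\lesssim\jp v^{\gamma+2s-1}\rho.
\]
So $\nu\rho+\frac1p\cJ\rho\gtrsim\jp v^{p(l+\gamma+2s)}$ for large $|v|$. H\"older's inequality yields
\begin{equation}\label{weight}
\nm{\jp v^{l+\gamma+2s}f}\lesssim\mathcal R,\qquad\text{and hence}\qquad\nm{\jp v^l(T+\cJ)f}\lesssim\mathcal R.
\end{equation}
In particular \eqref{goal} holds for $Q=\nu$ and $Q=\jp v^{\gamma+2s}$.

\smallskip
\emph{Step 2. Local charts.} For $u\in\R^n$ put
\[
A_u=(I+u\otimes u)^{-1/2},\qquad|h|_u=|A_u^{-1}h|=|h|\jp{u\cdot\hat h},\qquad\lambda_u=\jp u^{\gamma+2s}.
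\]
Note that $\det A_u=\jp u^{-1}$ and $|A_uh|\le|h|$. From now on primes denote the coordinates defined by
\[
t=t'/\lambda_u,\qquad x=(A_ux'+t'u)/\lambda_u,\qquad v=u+A_uv'.
\]
This change multiplies all $L^p$ norms by the same constant. It turns $\lambda_u^{-1}(T+\cJ_y)$ into $T+L_{\kappa_y}$, where
\[
\kappa_y(v',h')=\lambda_u^{-1}\jp u^{-1}|h'|^{n+2s}J(v+y,A_uh').
\]
Let $|v'|\le1$ and $h=A_uh'$. Then $|h'|/|h|=\jp{u\cdot\hat h}\lesssim\jp y\jp{(v+y)\cdot\hat h}$. So the Gaussian factor in $J_0(v+y,h)$ absorbs any power of $|h'|/|h|$ and of $\jp{h'}$, at the cost of a power of $\jp y$. By Lemma \ref{kernel}(i), each $\partial_y^\alpha\kappa_y$ satisfies \eqref{kappa}, with constants independent of $u$ and polynomial in $y$.

Take $e$ parallel to $u$. If $h'\in\Sigma$, then $|h|^2\ge\frac34|h'|^2$, so that $|u\cdot\hat h|\le1$. Hence $\kappa_0(0,h')\gtrsim1$ for $h'\in\Sigma$, $|h'|\le1$. Thus Lemma \ref{local} applies to $\kappa_0$, uniformly in $u$. Put $\chi_u(v)=\chi(v')$, and let $\one_u$ be the indicator function of $\{|v-u|_u\le\delta/2\}$. For a large number $N_1$, set
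\[
R_u=\nm{\one_{|v-u|_u\le1}(T+\cJ)f}+\lambda_u\nm{(1+|v-u|_u)^{-N_1}f}.
\]
In the original variables, \eqref{loc1} reads
\begin{equation}\label{chart}
\lambda_u\nm{\jp{A_uD_v}^{2s}\chi_uf}+\lambda_u^{1-\beta}\nm{|A_uD_x|^\beta\chi_uf}\lesssim R_u.
\end{equation}
We claim that
\begin{equation}\label{chartQ}
\nm{\one_u\partial_y^\alpha Q_yf}\le C_\alpha\jp y^{C_\alpha}R_u\qquad\text{for }Q=\cJ,\ \mathcal A_v,\ \mathcal A_x.
\end{equation}
For $\cJ$ this follows from \eqref{loc2} and \eqref{chart}. Since $\jp v^2|A_v\eta|^2=|\eta|^2+|v\wedge\eta|^2$, the symbols of $\mathcal A_v$ and $\mathcal A_x$ are $\lambda_v\jp{A_v\eta}^{2s}$ and $\lambda_v^{1-\beta}|A_v\xi|^\beta$. Put $w=v+y$ and $\Gamma=A_u(I+w\otimes w)A_u$. In the chart, the shifted symbols are
\[
\lambda_w(1+\Gamma^{-1}\eta'\cdot\eta')^s\qquad\text{and}\qquad\lambda_w^{1-\beta}\lambda_u^\beta(\Gamma^{-1}\xi'\cdot\xi')^{\beta/2}.
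\]
The eigenvalues of $\Gamma$ lie between $(1+|w-u|)^{-2}$ and $(1+|w-u|)^2$, and its $w$-derivatives are $O(\jp{w-u})$. So for $|v'|\le1$, the first symbol is $\lambda_u$ times a symbol in $S^{2s}$. The second is $\lambda_u|\xi'|^\beta$ times a Mikhlin multiplier in $\xi'$. The same holds for their $y$-derivatives, with bounds independent of $u$ and polynomial in $y$.

Now \eqref{chart} bounds the contribution of $\chi_uf$ to \eqref{chartQ}. The contribution of $(1-\chi_u)f$ vanishes for $\mathcal A_x$. For $\mathcal A_v$ it is bounded by the second term of $R_u$, because pseudo-differential kernels decrease rapidly off the diagonal. This proves \eqref{chartQ}.

\smallskip
\emph{Step 3. Summation.} For $h=v-u$ we have $\big||h|_u-|h|_v\big|\le|h|^2$. Also, the set $\{h:|h|_v\le r\}$ has volume $c_nr^n\jp v^{-1}$. Hence, for any $k\in\R$ and $N_1$ large,
\[
\int\jp u^{k+1}\one_u(v)\,du\approx\int\jp u^{k+1}(1+|v-u|_u)^{-N_1p}\,du\approx\jp v^k.
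\]
With \eqref{weight}, this gives
\begin{equation}\label{sum}
\int\jp u^{lp+1}\nm{\one_ug}^p\,du\approx\nm{\jp v^lg}^p,\qquad\int\jp u^{lp+1}R_u^p\,du\lesssim\mathcal R^p.
\end{equation}
So \eqref{chartQ} implies \eqref{goal} for $\cJ$, $\mathcal A_v$ and $\mathcal A_x$. By Step 1 it also holds for $\cL$.

\smallskip
\emph{Step 4. The isotropic terms.} The first three operators in \eqref{QLi} remain. Their coefficients are powers of $\jp v$, so it suffices to take $\alpha=0$ and $y=0$.

For fixed $v$, the quotient $|\xi|^\beta/(|\xi|^2+|v\wedge\xi|^2)^{\beta/2}$ is a Marcinkiewicz multiplier in orthonormal coordinates adapted to $v$, uniformly in $v$. Thus the bound for $\mathcal A_x$ gives the bound for $\jp v^{\frac\gamma{1+2s}}|D_x|^\beta$. Lemma \ref{time}, with $a_0=\jp v^\gamma$, then gives the bound for the time derivative.

Similarly, $\jp\eta^{2s}/(\jp u\jp{A_u\eta})^{2s}$ is a Marcinkiewicz multiplier in coordinates adapted to $u$, uniformly in $u$. So \eqref{chart} gives $\jp u^\gamma\nm{\Dv\chi_uf}\lesssim R_u$. The supports of $\one_u$ and $1-\chi_u$ are at Euclidean distance at least $\delta/(2\jp u)$. Away from $0$, the kernel of $\Dv$ is $O(|h|^{-n-2s}\jp h^{-k})$ for every $k$. Therefore
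\[
\one_u\jp v^{l+\gamma}\big|\Dv(1-\chi_u)f\big|\lesssim\one_u\,\mathcal M\big(\jp v^{l+\gamma+2s}f\big),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator in $v$. By \eqref{sum}, \eqref{weight} and the maximal theorem, $\nm{\jp v^{l+\gamma}\Dv f}\lesssim\mathcal R$. This completes the proof of \eqref{goal} and of Theorem \ref{th3}.\qed

\end{document}
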